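# A short proof of Karabegov's pseudo-Kähler quantization theorem for flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karabegov attached algebras of symbols to a generalized flag manifold. He proved that their products expand to star products with separation of variables, that they act on the cohomology of line bundles, and that they include Berezin's covariant and contravariant symbols. We reprove these results in full, mainly by two averaging arguments. We do not use the existence or classification theorem for star products, the theory of central characters, or Verma modules.

## 1. The theorem

Let $G$ be a connected, simply connected complex semisimple group with compact form $K$ and maximal torus $T\subset K$. Write $U=U(\mathfrak g)$. Let $H_\alpha$ denote the coroots and $\delta$ the half-sum of the positive roots. Let $Q$ be a parabolic subgroup containing $T$ and the negative root groups.

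The flag manifold $M=G/Q$ has base point $o$, complex dimension $m>0$ and $K$-invariant probability measure $\mu$. The group $K$ acts on functions by $(kf)(x)=f(k^{-1}x)$. An element $X\in\mathfrak k$ acts by a vector field $v_X=\xi_X+\bar\xi_X$, with $\xi_X$ holomorphic. Let $F$ be the algebra of $K$-finite functions on $M$. Let $O$ be the ring of complex rational functions of a real variable $\hbar$ that are regular at $0$.

**Symbol algebras.** A *family* $\mathbf s$ is a $K$-equivariant linear map $\mathfrak k\to C^\infty(M,\mathbb R)$, $X\mapsto f_X$. Equivalently, it is an equivariant map $\gamma:M\to\mathfrak k^*$. The pullback $\omega$ of the Kirillov form of the orbit $\gamma(M)$ is real, closed and invariant, and
$$\omega(v_X,v_Y)=f_{[X,Y]},\qquad df_X=-\iota_{v_X}\omega .$$
Put $l_X=\xi_X+if_X$. The Lemma in §3 shows that $l$ and $\bar l$ are commuting representations of $\mathfrak k$. These pairs are the "$s$-modules" of [K99]. Extend $l$ to $U$ and put $\sigma_u=l_u1$. The *symbol algebra* of $\mathbf s$ is $\mathcal A=\sigma(U)$, with product
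$$\sigma_u*\sigma_v=\sigma_{uv}=l_u\sigma_v .$$
The same Lemma shows that this is well defined.

**Line bundles.** Let $\lambda$ be a weight that extends to a holomorphic character of $Q$. The line bundle $E_\lambda=G\times_Q\mathbb C_\lambda$ has a $K$-invariant Hermitian metric $h$, with Chern connection $\nabla$. The algebra $U$ acts on its local holomorphic sections by holomorphic differential operators $A_u$. The formula $A_X=\nabla_{\xi_X}+if^\lambda_X$ defines a family $\mathbf s_\lambda$ (see §3). We write $\mathcal A^\lambda$ for its symbol algebra.

**Star products.** Let $\omega_0,\omega_1,\dots$ be closed real $(1,1)$-forms, with $\omega_0$ nondegenerate. On a holomorphic chart choose real potentials, $\omega_r=i\partial\bar\partial\Phi_r$, and put
$$\Phi=\sum_r\nu^r\Phi_r,\qquad D_j=\partial_{\bar j}\Phi+\nu\,\partial_{\bar j},\qquad \partial_{\bar j}=\partial/\partial\bar z^j .$$
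The *star product with separation of variables with form* $\sum\nu^r\omega_r$ is the differential star product on $(M,\omega_0)$ that satisfies, locally and for all holomorphic $a$,
$$a\star f=af,\qquad f\star\bar a=\bar af,\qquad f\star\partial_{\bar j}\Phi=D_jf. \tag{1}$$
Equivalently, its left multiplications are exactly the formal differential operators commuting with all $\bar z^j$ and $D_j$ [K96]. For the forms occurring below, we prove existence, uniqueness and this equivalence along the way.

**Theorem** (Karabegov [K99], Theorems 5, 7, 8 and 9).

**(A)** *Let the family $\mathbf s(\hbar)$ be rational in $\hbar$ and regular at $0$, with Taylor series $\sum\hbar^r\mathbf s_r$. Let $\omega_r$ be the form of $\mathbf s_r$, and assume that $\omega_0$ is nondegenerate. Let $(\mathcal A_\hbar,*_\hbar)$ be the symbol algebra of $\hbar^{-1}\mathbf s(\hbar)$.*

*Then any $f,g\in F$ lie in $\mathcal A_\hbar$ for all but finitely many $\hbar$, and $f*_\hbar g\in O\otimes F$. The Taylor series $f*_\hbar g=\sum\hbar^rC_r(f,g)$ converges absolutely and uniformly for small $|\hbar|$. The $C_r$ are the bidifferential operators of the star product with separation of variables with form $\sum\nu^r\omega_r$.*

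**(B)** *Let $\lambda+\delta$ be regular. Put $d=\#\{\alpha>0:(\lambda+\delta)(H_\alpha)<0\}$, and choose $w$ in the Weyl group so that $\zeta=w(\lambda+\delta)-\delta$ is dominant.*

*Then $\mathcal A^\lambda$ is generated by the $f_X^\lambda$. It has a unique representation $\rho$ on $H^d(M,E_\lambda)$ such that $\rho(if^\lambda_X)$ is induced by $\nabla_{\xi_X}+if^\lambda_X$. This representation is irreducible, and $\rho\circ\sigma$ has highest weight $\zeta$.*

**(C)** *Let $\lambda$ be dominant and $\mathcal H=H^0(M,E_\lambda)$. Then $\sigma_u$ is Berezin's covariant symbol of $A_u|_{\mathcal H}$, and $\mathcal A^\lambda$ is the algebra of all covariant symbols.*

*Let $E'=E_\lambda^{-1}\otimes E_{\rm can}$, where $E_{\rm can}$ is the canonical bundle. Let $\rho'$ be the representation of its symbol algebra $\mathcal A'$ on $H^m(M,E')=\mathcal H^*$. Then every $f\in\mathcal A'$ is a contravariant symbol of $\rho'(f)^t$.*

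## 2. Earlier proofs and what is new

Cahen, Gutt and Rawnsley [CGR] obtained convergent star products from covariant symbols in the positive integral case. Karabegov [K98] treated general symbol algebras through spherical Harish-Chandra modules. The geometric construction above is due independently to him and to Astashkevich [As].

The simplest proof of the full theorem known to me is the original one in [K99]. A later route to the star products is due to Alekseev and Lachowska [AL], who invert the Shapovalov pairing of generalized Verma modules. Schmitt [S] made that inverse explicit. For an undeformed form, a separate theorem of Esposito, Schmitt and Waldmann [ESW] identifies this product with Karabegov's. That route concerns part (A).

What is new here is the proof. The table shows what it replaces.

| Task | In [K99] | Here |
|---|---|---|
| Construct $\mathcal A$ | Lemmas 1–4, Theorem 1, a root computation | One short lemma |
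| Lift $f\in F$ to an operator | Regular functions on orbits, the filtration of $U$, lifting of bases, matrix inversion | The explicit integral (5), then matrix inversion |
| Show that the $C_r$ are bidifferential and identify them | The existence and classification theorem of [K96] | The identity $L_fg=R_gf$ and Taylor's formula |
| Make $\mathcal A$ act on cohomology | [K96], an auxiliary star product, specialization in a parameter, characters of $U$ (Lemma 7, Propositions 3, 4, 6, 7, Theorem 3) | The norm identity (8) |
| Contravariant symbols | A trace duality with covariant symbols (Propositions 9, 10) | One integration by parts |

I keep three of Karabegov's ideas: commuting left and right operators, conjugation by $e^\Phi$, and inverting a matrix on isotypic components. The trace formula (7) is also his, but here it is proved directly. The kernel in (5) is de la Vallée Poussin's classical approximate identity. The fact that invariant elements of $U$ act on $E_\lambda$ by scalars is well known; see [BB]. We include its short proof.

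Besides elementary analysis and linear algebra, we use these standard facts:

- The isotypic components of $C^\infty(M)$ are finite dimensional (Frobenius reciprocity).
- Stabilizers for the adjoint action of $K$ are connected, being centralizers of tori [Kn, Ch. IV].
- A closed real $(1,1)$-form has local real potentials.
- The spaces $H^j(M,E)$ are finite dimensional, and $H^{m-j}(M,E^{-1}\otimes E_{\rm can})$ is naturally dual to $H^j(M,E)$ (Serre duality).
- With the notation of (B), $H^d(M,E_\lambda)$ is the irreducible $G$-module of highest weight $\zeta$ (Bott–Borel–Weil [B]).

The last fact is also quoted in [K99]. We use it only to identify $\rho$ after constructing it.

## 3. A local formula

The weights of $T$ on $T_o^{1,0}M=\mathfrak g/\mathfrak q$ are positive roots. A nonempty sum of positive roots is nonzero. Therefore:

**(W)** *For $r\ge1$, neither $(T^{1,0}M)^{\otimes r}$ nor its dual has a nonzero $K$-invariant section.*

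**Lemma.** *For any family, $\omega$ has type $(1,1)$. If $\omega=i\partial\bar\partial\Phi$ locally, with $\Phi$ real, then*
$$a_X:=if_X-\xi_X\Phi\ \text{ is holomorphic},\qquad l_X=e^{-\Phi}(\xi_X+a_X)\,e^{\Phi}. \tag{2}$$
*Moreover, $l$ and $\bar l$ are commuting representations of $\mathfrak k$, and $\ker\sigma$ is a two-sided ideal of $U$.*

*Proof.* The $(2,0)$-part of $\omega$ vanishes by (W), and the $(0,2)$-part is its conjugate. Hence
$$\bar\partial f_X=-\iota_{\xi_X}\omega=-i\,\bar\partial(\xi_X\Phi),$$
which gives (2).

Holomorphic differential operators commute with antiholomorphic ones, so (2) gives $[l_X,\bar l_Y]=0$. Since $l_X+\bar l_X=v_X$, equivariance gives $[l_X,l_Y]=[v_X,l_Y]=l_{[X,Y]}$.

The kernel of $\sigma$ is a left ideal. It is stable under $\operatorname{ad}\mathfrak g$ because $\sigma$ is equivariant. Since $uX=Xu-[X,u]$, it is also a right ideal. ∎

For the bundle $E_\lambda$, take a local holomorphic frame $\varepsilon$. Put $\Phi=-\log h(\varepsilon,\varepsilon)$ and define $a_X$ by $A_X\varepsilon=a_X\varepsilon$. In this frame $A_X=\xi_X+a_X$ and $\nabla=d-\partial\Phi$. Thus
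$$if^\lambda_X=a_X+\xi_X\Phi,\qquad l_u=e^{-\Phi}A_u\,e^{\Phi}. \tag{3}$$
Invariance of $h$ says that $v_X\Phi=-a_X-\bar a_X$. So $f_X^\lambda$ is real, and $\mathbf s_\lambda$ is a family. By (3), these families add under tensor products of bundles.

For local holomorphic sections $s=\varphi\varepsilon$ and $t=\psi\varepsilon$ we have $h(s,t)=\varphi\bar\psi e^{-\Phi}$. Since $A_u$ commutes with $\bar\psi$, formula (3) gives
$$l_u\,h(s,t)=h(A_us,t). \tag{4}$$

## 4. Proof of (A)

Let $f_X^{(\hbar)}$ be the functions of the family $\mathbf s(\hbar)$. Let $l^{(\hbar)}$ be the representation attached to $\hbar^{-1}\mathbf s(\hbar)$. Put
$$q_X=-i\hbar\,l^{(\hbar)}_X=f_X^{(\hbar)}-i\hbar\,\xi_X ,$$
and let $\mathcal B$ be the unital $O$-algebra generated by these operators. It preserves $O\otimes F$, because $X\mapsto q_X$ is equivariant. By the Lemma, it commutes with its complex conjugate $\bar{\mathcal B}$.

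### Step 1. Each $f\in F$ equals $L_f1$ for some $L_f\in\mathcal B$

Let $\gamma:M\to\mathfrak k^*$ be the map defined by $\mathbf s_0$. It is an immersion, because $\omega_0$ is nondegenerate. The stabilizer of $\gamma(o)$ therefore contains that of $o$ and has the same dimension. It is connected, so the two stabilizers agree and $\gamma$ is injective.

Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product, scaled so that $|\gamma|=1$. Let $V$ be a finite sum of isotypic components of $C^\infty(M)$ that contains $f$. For $p\in V$ define
$$J_N(p)=c_N\int_M p(x)\,\bigl(1+q_{\gamma(x)}\bigr)^N\,d\mu(x), \tag{5}$$
where $c_N^{-1}=\int_M(1+\langle\gamma(x),\gamma(o)\rangle)^N\,d\mu(x)$.

Expanding $\gamma(x)$ in a basis of $\mathfrak k$ shows that $J_N(p)\in\mathcal B$. The map $S_N(\hbar):p\mapsto J_N(p)1$ is equivariant. It is therefore an endomorphism of the finite-dimensional space $V$, and its matrix entries lie in $O$. At $\hbar=0$,
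$$(S_N(0)p)(y)=c_N\int_M p(x)\,\bigl(1+\langle\gamma(x),\gamma(y)\rangle\bigr)^N d\mu(x).$$

The function $x\mapsto 1+\langle\gamma(x),\gamma(y)\rangle$ is nonnegative and attains its maximum only at $x=y$. So these kernels, which have integral $1$, concentrate at $y$ as $N\to\infty$. Hence $S_N(0)\to\mathrm{id}_V$.

Fix $N$ with $\det S_N(0)\neq0$. By Cramer's rule, $S_N(\hbar)^{-1}$ has entries in $O$. Extend $J_N$ linearly over $O$ and put
$$L_f=J_N\bigl(S_N(\hbar)^{-1}f\bigr)\in\mathcal B .$$
Then $L_f1=f$.

For all but finitely many $\hbar$, the operator $L_f$ specializes to some $l_u^{(\hbar)}$ with $u\in U$. So $f\in\mathcal A_\hbar$ for those $\hbar$, and
$$f*_\hbar g=L_fg\in O\otimes F\qquad(g\in F).$$
This is a finite sum of fixed smooth functions with coefficients in $O$. Its Taylor series therefore converges absolutely and uniformly for small $|\hbar|$.

### Step 2. The coefficients $C_r$ are bidifferential

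For $g\in F$ put $R_g=\overline{L_{\bar g}}\in\bar{\mathcal B}$. Then $R_g1=g$, so
$$f*_\hbar g=L_fg=L_fR_g1=R_gL_f1=R_gf. \tag{6}$$

The derivative in $q_X$ is holomorphic and carries a factor $\hbar$. So the coefficient of $\hbar^r$ in $L_f$ has order at most $r$ and involves only derivatives in $z$. The same holds for $R_g$ with $\bar z$ in place of $z$. By (6), the bilinear expression $C_r(f,g)(x)$ depends only on the $r$-jets of $f$ and $g$ at $x$.

Since $\gamma$ is an immersion, near any point some $2m$ of its components form real coordinates $y=(y^1,\dots,y^{2m})$. Polynomials in $y$ belong to $F$. Replacing $f$ and $g$ by their Taylor polynomials gives
$$C_r(f,g)(x)=\sum_{|I|,|J|\le r}\frac{\partial_y^If(x)\,\partial_y^Jg(x)}{I!\,J!}\;C_r\bigl((y-y(x))^I,(y-y(x))^J\bigr)(x).$$
The last factor is smooth in $x$, by the binomial theorem. So $C_r$ is locally given by a bidifferential operator.

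Because $F$ realizes every finite jet, an identity between multidifferential operators that holds on $F$ holds for all local smooth functions. In particular, the local expressions for $C_r$ agree on overlaps. They define a product $\star=\sum\nu^rC_r$ on $C^\infty(M)[[\nu]]$ with unit $1$.

From now on, expand all operators in Taylor series and write $\nu$ for $\hbar$. For $f,g\in F$, the operators $L_f$ and $R_g$ are left and right $\star$-multiplication. They commute, so $\star$ is associative on $F$, and hence on all smooth functions.

### Step 3. Identification of $\star$

Applying (2) to each $\mathbf s_r$ gives
$$[D_j,q_X]=\nu\,\partial_{\bar j}\bigl(f_X^{(\nu)}+i\xi_X\Phi\bigr)=0 .$$
Let $D$ be either $D_j$ or multiplication by an antiholomorphic function. Then $D$ commutes with $\mathcal B$, so
$$f\star(D1)=L_fD1=DL_f1=Df .$$
This holds for $f\in F$, hence for all $f$. It proves the last two identities in (1). The conjugate argument, with $R_g$, proves the first.

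The constant term of $L_f$ has order zero and sends $1$ to $f$. Thus $C_0(f,g)=fg$. By Step 2, and because $1$ is a unit,
$$C_1(f,g)=\sum c^{jk}\,\partial_{\bar j}f\,\partial_kg$$
for some functions $c^{jk}$. The last identity in (1) says that $(c^{jk})$ is inverse to $(\partial_k\partial_{\bar j}\Phi_0)$. Hence $C_1(f,g)-C_1(g,f)=i\{f,g\}$ for the Poisson bracket of $\omega_0$. So $\star$ is a star product satisfying (1).

It remains to prove the commutant description and uniqueness. By (1) and associativity, left multiplications commute with $\bar z^j$ and $D_j$. Conversely, let $B$ be a formal differential operator commuting with them. Subtracting left multiplication by $B1$, we may assume $B1=0$.

If $B\ne0$, its lowest nonzero coefficient commutes with the functions $\bar z^j$ and $\partial_{\bar j}\Phi_0$. Their differentials span the complexified cotangent spaces, since $\omega_0$ is nondegenerate. So that coefficient has order zero. It kills $1$, so it vanishes, a contradiction.

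Thus the commutant consists exactly of the left multiplications. Left multiplication by $f$ is its unique element sending $1$ to $f$, so (1) determines the product. ∎

## 5. Proof of (B)

For the moment, let $\lambda$ and $j$ be arbitrary and put $H=H^j(M,E_\lambda)$. The operators $A_u$ induce a representation $\tau$ of $U$ on $H$. It is the derivative of the natural action of $G$.

For $u\in U$, put $u^\natural=\int_K\operatorname{Ad}(k)u\,dk\in U$, using the Haar probability measure. The holomorphic differential operator $A_{u^\natural}$ is $K$-invariant. If its order were $r\geq1$, its principal symbol would be a nonzero invariant section of $S^rT^{1,0}M$, contradicting (W). So it is multiplication by an invariant function, that is, by a constant. By (3), this constant is
$$l_{u^\natural}1=\int_K k\sigma_u\,dk=\int_M\sigma_u\,d\mu .$$
Since $\operatorname{tr}\tau(u)=\operatorname{tr}\tau(u^\natural)$, we obtain
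$$\operatorname{tr}\tau(u)=\dim H\int_M\sigma_u\,d\mu. \tag{7}$$

Give $H$ a $K$-invariant inner product. Let $u\mapsto u^*$ be the antilinear anti-automorphism of $U$ with $X^*=-X$ for $X\in\mathfrak k$. Then $\tau(u^*)=\tau(u)^*$. Applying (7) to $u^*u$ gives the Hilbert–Schmidt norm
$$\|\tau(u)\|_{\rm HS}^2=\dim H\int_M l_{u^*}\sigma_u\,d\mu. \tag{8}$$

Hence $\sigma_u=0$ implies $\tau(u)=0$. So $\rho(\sigma_u)=\tau(u)$ defines a representation of $\mathcal A^\lambda$ on $H$. No nondegeneracy of $\mathbf s_\lambda$ was needed.

The elements $\sigma_X=if_X^\lambda$ generate the unital algebra $\mathcal A^\lambda$, because $\mathfrak k$ generates $U$. On them $\rho$ takes the prescribed values, which therefore determine it. Finally, let $\lambda+\delta$ be regular and $j=d$. By Bott–Borel–Weil, $\tau=\rho\circ\sigma$ is irreducible of highest weight $\zeta$. So $\rho$ is irreducible. ∎

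## 6. Proof of (C)

Give $\mathcal H$ the inner product $\langle s,t\rangle=\int_Mh(s,t)\,d\mu$, and choose an orthonormal basis $(s_j)$.

**Covariant symbols.** Let $y$ be a nonzero vector in the fibre of $E_\lambda$ over $x$. The coherent state $e_y\in\mathcal H$ is defined by $s(x)=\langle s,e_y\rangle y$ for all $s\in\mathcal H$. Expanding $e_y$ in the basis, the covariant symbol of an operator $B$ at $x$ is
$$\frac{\langle Be_y,e_y\rangle}{\langle e_y,e_y\rangle}=\frac{\sum_jh(Bs_j,s_j)(x)}{\sum_jh(s_j,s_j)(x)} .$$

The denominator on the right does not depend on the orthonormal basis. It is therefore $K$-invariant, hence a constant $c>0$. For $B=A_u$, formula (4) shows that the numerator is $l_uc=c\,\sigma_u$. So the symbol is $\sigma_u$.

Since $\mathcal H$ is irreducible, Burnside's theorem shows that every operator on it is some $A_u$. Thus $\mathcal A^\lambda$ is the algebra of all covariant symbols.

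**Contravariant symbols.** Recall that $f$ is a contravariant symbol of $B$ if
$$\langle Bs,t\rangle=\int_M f\,h(s,t)\,d\mu\qquad\text{for all } s,t\in\mathcal H .$$

Apply (3) to $E_{\rm can}$ in the frame $dz^1\wedge\dots\wedge dz^m$. There $a_X=\sum_j\partial_j\xi_X^j$, and $\mu$ is a constant multiple of $e^\Phi$ times Lebesgue measure. Hence $if_X^{\rm can}=\operatorname{div}_\mu\xi_X$. The operators attached to $E'$ are therefore
$$l'_X=\xi_X-if^\lambda_X+\operatorname{div}_\mu\xi_X=-(l_X)^t,$$
where the transpose is taken with respect to $\mu$.

Let $u\mapsto\check u$ be the linear anti-automorphism of $U$ with $\check X=-X$. Then $l'_u=(l_{\check u})^t$. For $f=l'_u1\in\mathcal A'$, formula (4) gives
$$\int_M f\,h(s,t)\,d\mu=\int_M l_{\check u}\,h(s,t)\,d\mu=\langle\tau(\check u)s,t\rangle .$$
The Serre pairing is $G$-invariant, so $\tau(\check u)=\tau'(u)^t=\rho'(f)^t$. ∎

## 7. The resulting quantization

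We finish by assembling the three parts as in [K99, §11]. Let $\Delta_M^+$ be the set of weights of $\mathfrak g/\mathfrak q$. Suppose that $\lambda(H_\alpha)\ne0$ for all $\alpha\in\Delta_M^+$, and let $\omega$ be the form of $\mathbf s_\lambda$.

The torus acts on the fibre over $o$ with weight $\lambda$. So $if^\lambda_Y(o)=\lambda(Y)$ for $Y\in\mathfrak t$. Choose root vectors with $[X_\alpha,X_{-\alpha}]=H_\alpha$ and $\bar X_\alpha=-X_{-\alpha}$, where the bar is conjugation with respect to $\mathfrak k$. Extend $v$ and $f^\lambda$ complex-linearly.

The vectors $v_{X_\alpha}(o)$, $\alpha\in\Delta_M^+$, form a basis of $T^{1,0}_oM$. They have distinct weights, so they are orthogonal for the Hermitian form of $\omega$, and
$$-i\,\omega\bigl(v_{X_\alpha},\overline{v_{X_\alpha}}\bigr)(o)=if^\lambda_{H_\alpha}(o)=\lambda(H_\alpha).$$
Thus $\omega$ is pseudo-Kähler of index $\ell=\#\{\alpha\in\Delta_M^+:\lambda(H_\alpha)<0\}$.

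By (A), the symbol algebras $\mathcal A_\hbar$ of $\hbar^{-1}\mathbf s_\lambda$ expand to the star product with form $\omega$. For $\hbar=1/n$ we have $\mathcal A_\hbar=\mathcal A^{n\lambda}$. Since $\lambda(H_\alpha)=0$ for positive roots outside $\Delta_M^+$, the weight $n\lambda+\delta$ is regular with $d=\ell$ for all large $n$. By (B), $\mathcal A_{1/n}$ then acts irreducibly on $H^\ell(M,E_\lambda^{\otimes n})$.

If $\lambda$ is dominant, (C) identifies this with Berezin's quantization by covariant symbols. Applying (A) to $\mathbf s(\hbar)=-\mathbf s_\lambda+\hbar\,\mathbf s_{\rm can}$ gives the star product with form $-\omega+\nu\omega_{\rm can}$. By (C), its opposite is the expansion of the product of contravariant symbols.
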